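# Sharp exponents for parametric shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the edge weights of an $n$-vertex acyclic digraph be affine functions of $d$ parameters. Chillara, Gajjar and Raja showed that $n^{O(d\log n)}$ paths suffice to include a shortest $s$–$t$ path for every parameter value. We prove that the worst case is
$$(n/d)^{(1/4+o(1))\,d\log_2(n/d)}\qquad\text{as } n/d\to\infty,$$
uniformly in $d$. Both the upper and the lower bound improve on earlier work even for $d=1$. For $d\le n^{1-\varepsilon}$, the same formula holds for directed and undirected graphs with nonnegative weights. For digraphs without negative cycles, the constant is $1/4$ when $d=1$ but tends to $1/2$ as $d$ grows.

## 1. Introduction

Graphs have no loops or parallel edges, paths are simple, and logarithms are to base 2. All implied constants are absolute.

An *instance* is a graph with terminals $s,t$ and edge weights $w_\lambda(e)$ that are affine in $\lambda\in\mathbb R^d$. A *cover* is a set of $s$–$t$ paths containing a shortest one for every feasible $\lambda$. The minimum size of a cover is the quantity $|\mathrm{MSPC}|$ of [4]. We study its maximum over instances with at most $n$ vertices, in four settings.

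| Maximum | Graphs | $\lambda$ is feasible if |
|---|---|---|
| $\varphi^{\rm dag}_d(n)$ | acyclic | always |
| $\varphi^{\rm und}_d(n)$ | undirected | no edge is negative |
| $\varphi^{+}_d(n)$ | directed | no edge is negative |
| $\varphi^{\rm dir}_d(n)$ | directed | no cycle is negative |

Clearly $\varphi^{\rm und}_d\le\varphi^+_d\le\varphi^{\rm dir}_d$ and $\varphi^{\rm dag}_d\le\varphi^{\rm dir}_d$.

### Previous results

For $d=1$, Gusfield [7] proved the upper bound $n^{\log n+O(1)}$, and Carstensen [3] proved the lower bound $n^{\Omega(\log n)}$. See also the survey [9].

Mulmuley and Shah [8] and Gajjar and Radhakrishnan [5] refined the lower bound without optimising its constant. Their recursion produces $R^m$ shortest paths using about $3^m$ layers of width about $R$. This corresponds to $n^{c\log n}$ with $c=1/(4\log 3)\approx0.158$.

For $d=2$, the upper bound $n^{O(\log^2n)}$ was proved in [5]. Barth, Funke and Proissl [1] proved $n^{O_d(\log^dn)}$ for all $d$. The best previous bound is the $n^{O(d\log n)}$ of Chillara, Gajjar and Raja [4], whose proof gives about $n^{5d\log n}$. Their lower bound joins $d$ graphs in series, so on $n$ vertices in total it gives $2^{\Omega(d\log^2(n/d))}$.

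Thus the leading constant in the exponent was not known for any $d$. For $d=n^{1-o(1)}$, these bounds do not even determine the order of the exponent.

### New results

In Theorems 1 and 2, let $d\ge1$, $n\ge4d$ and $L=\log(n/d)$.

**Theorem 1 (acyclic graphs).**
$$d\left(\tfrac14L^2-O(L\log L)\right)\le\log\varphi_d^{\rm dag}(n)\le d\left(\tfrac14L^2+O(L^{3/2})\right).$$
Moreover, $\log\varphi_d^{\rm dag}(n)=\Theta(dL^2)$ throughout the range $n\ge 4d$.

**Theorem 2 (nonnegative weights).**
$$d\left(\tfrac14L^2-O(L\log L)\right)\le\log\varphi_d^{\rm und}(n)\le\log\varphi_d^{+}(n)\le d\left(\tfrac14L^2+O(\log^{3/2}n\,\log\log n)\right).$$
Also $\varphi_1^{\rm dir}=\varphi_1^+$. Hence for $d=1$ all four maxima are $n^{(1/4+o(1))\log n}$.

**Theorem 3 (negative edges allowed).** For all $d\ge1$ and $n\ge4$,
$$\log\varphi_d^{\rm dir}(n)\le d\left(\tfrac12\log^2n+O(\log^{3/2}n)\right).$$
If $2\le d\le n^{o(1)}$, then
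$$\log\varphi_d^{\rm dir}(n)\ge(d-1)\left(\tfrac12-o(1)\right)\log^2n.$$

So for every fixed $d\ge3$, general digraphs have a strictly larger exponent than acyclic ones. Theorem 3 is asymptotically sharp when $d\to\infty$ with $d=n^{o(1)}$. For fixed $d\ge2$, it leaves the coefficient of $\log^2n$ between $(d-1)/2$ and $d/2$, and we do not close this gap.

### Methods and credit

For the upper bounds (Sections 2–5), we cut paths recursively, as Gusfield did. The main observation is that only $d$ of the pieces need to be followed at any time. This is the basis property of LP-type problems [10]; Weibel [12] used a related idea for Minkowski sums. We make the cut vertices cheap to name by combining random hitting sets, as in [11], with Gilbert–Moore search trees [6].

The first lower bound (Section 6) uses quadratic weights at separated scales, as in [5, 8], but needs only $2^m$ layers. Sequences of $R^m$ paths in $2^m$ layers satisfying a necessary combinatorial condition were found in [5], without weights realising them.

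The second lower bound (Section 7) reuses the same vertices at different levels of the recursion. It is inspired by catalytic computation [2].

## 2. A few subpaths determine the others

Fix a directed instance. We first remove ties.

Number the edges $e_1,e_2,\dots$. For each feasible $\lambda$, select the shortest $s$–$t$ path $P$ that minimises $\sum_{e_i\in P}2^{-i}$. The selected paths form a cover $\mathcal P$, and we will bound $|\mathcal P|$. For each $P\in\mathcal P$, fix a *witness* $\lambda_P$ at which it was selected.

Add $\varepsilon2^{-i}$ to the weight of $e_i$, for a sufficiently small $\varepsilon>0$. At $\lambda_P$, the path $P$ is now uniquely shortest and every cycle is positive. In the nonnegative setting, every edge is positive there.

Consequently, at $\lambda_P$ every subpath of $P$ is the unique shortest path between its ends. By finiteness, all these strict inequalities hold with a common margin $\eta>0$. For a path $Q$, define the closed polyhedron
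$$\operatorname{Reg}(Q)=\{\lambda\in\mathbb R^d: w_\lambda(Q)+\eta\le w_\lambda(Q')\text{ for every other path $Q'$ with the same ends}\}.$$
Distinct paths with the same ends have disjoint regions.

Call a list of paths *compatible* if they are all subpaths of one $P\in\mathcal P$. Their regions then share the point $\lambda_P$.

**Lemma 4.** Every compatible list of more than $d$ paths has a sublist of $d$ paths, called a *basis*, with the following property: the least-norm point in the intersection of the regions of the basis lies in the region of every path in the list. In particular, the list can be recovered from the paths in a basis and the ends of the remaining paths.

*Proof.* Write the intersection of all the regions as $\{\lambda:\langle a_j,\lambda\rangle\ge b_j\text{ for all }j\}$, and let $z$ be its least-norm point. By the optimality conditions, $z$ is a nonnegative combination of vectors $a_j$ whose inequalities are tight at $z$. By Carathéodory's theorem for cones, at most $d$ of these vectors suffice.

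Any $\lambda$ satisfying these at most $d$ inequalities has $\langle z,\lambda\rangle\ge\|z\|^2$, and hence $\|\lambda\|\ge\|z\|$. So any $d$ paths whose regions supply these inequalities form a basis.

The basis determines $z$. Each remaining path is the only path with its ends whose region contains $z$. ∎

This lemma alone gives the explicit bound
$$\varphi^{\rm dir}_d(n)\le(4n)^{d\lceil\log n\rceil}.$$
To see this, let $N_j$ be the largest number of compatible lists of at most $d$ paths with prescribed ends and at most $2^j$ edges each. Name the midpoint of each path, or declare it to be a single edge. Then name the positions of a basis among the at most $2d$ pieces. This shows $N_j\le n^d4^dN_{j-1}$, and $N_0\le1$.

To obtain the sharp constant, we must allow cuts of unequal cost.

## 3. A counting lemma

A *grammar* is a set of *states*. Each state $\sigma$ has an ordered pair of vertices, called its ends, and a finite number $b(\sigma)\ge1$ of *rules*. A rule for a state with ends $(u,v)$ has one of three forms:

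- a *terminal* rule lists no states;
- a *unary* rule lists one state with ends $(u,v)$;
- a *binary* rule lists two states with ends $(u,x)$ and $(x,v)$, for some vertex $x$.

A *derivation* is a finite ordered tree. Each node carries a state and one of its rules, and its children carry the states listed by that rule. A terminal node with ends $(u,v)$ *yields* the edge $uv$. Any other node yields the concatenation of the yields of its children.

The *price* of a node with state $\sigma$ is $\log b(\sigma)$. A *branch* is a root-to-leaf path in the tree.

**Lemma 5.** Let $\kappa$ and $B$ be positive integers, and define the *duration* of a node with state $\sigma$ to be $\lceil\log b(\sigma)\rceil+\kappa$. Fix states $\sigma_1,\dots,\sigma_k$ with $k\le d$. Consider the compatible lists $(Q_1,\dots,Q_k)$ in which each $Q_i$ has a derivation from $\sigma_i$ whose branches all have total duration at most $B$. There are at most $2^{dB(1+2^{1-\kappa})}$ such lists.

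*Proof.* Fix such derivations for each list. We encode the list in $B$ rounds.

Each node occupies as many consecutive rounds as its duration. Roots start in round 1, and every other node starts immediately after its parent finishes. We maintain an ordered list of *active* nodes, initially the roots. At the end of round $i$, do the following.

1. For each active node that finishes in this round, record its rule and replace it by its children. Say that these nodes are *expanded*, and let $k_i$ be their number.
2. If more than $d$ nodes are now active, record the positions of a basis of their yields, and discard the other nodes.

*The record determines the list.* Reading it forwards gives the states and finishing times of all nodes that become active. After round $B$, no node is active. We then recover the yields backwards. Lemma 4 undoes step 2, because the ends of the discarded nodes are known. The recorded rules undo step 1.

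*Counting records.* Given the earlier rounds, the number of possible entries in round $i$ is at most
$$\beta_i=\binom{d+k_i}{k_i}\prod b(\sigma),$$
where the product is over the nodes expanded in that round. Put $p=2^{-\kappa}$. The binomial theorem gives $\binom{d+k_i}{k_i}\le p^{-k_i}(1-p)^{-d}$.

An expanded node is active throughout its duration, and at most $d$ nodes are active during any round. The durations of all expanded nodes therefore sum to at most $dB$. So every record satisfies
$$\prod_{i=1}^B\beta_i\le2^{dB}(1-p)^{-dB}\le2^{dB(1+2p)}.$$
Now generate a record by choosing uniformly among the possible entries in each round. Every record has probability at least $2^{-dB(1+2p)}$, which proves the bound. ∎

## 4. Cheap derivations

Let $\ell\ge2$ be an integer, and let $V$ be a set of at most $\nu=2^\ell$ vertices. Let $\mathcal F$ be a family of paths in $V$ that is closed under taking subpaths.

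Say that $\mathcal F$ has *overlap* $\Gamma\ge1$ if there is a collection $\mathcal W$ of at most $\nu^4$ subsets of $V$ with the following property. Whenever a path of $\mathcal F$ is cut into consecutive pieces $Q_1,\dots,Q_K$, each with at least one edge, there are $W_1,\dots,W_K\in\mathcal W$ such that:

- $W_i$ contains the interior vertices of $Q_i$;
- each vertex lies in $W_i$ for at most $\Gamma$ indices $i$.

Every family has overlap $\nu$, using $\mathcal W=\{V\}$. The paths of an acyclic graph have overlap 1, using the open intervals of a topological order.

**Proposition 6.** Suppose $\mathcal F$ has overlap $\Gamma$. There is a grammar, with one start state for each pair of ends, in which every path of $\mathcal F$ with at least one edge has a derivation from its start state such that each branch satisfies the following.

(a) The branch has $O(\ell)$ nodes, each of price $O(\ell)$. Only $O(\sqrt\ell)$ of them are not binary.

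(b) Its total price is at most $\ell^2/2+O(\ell^{3/2})$.

(c) For some $z\ge0$ depending on the branch, it has at most $\ell-z+O(\sqrt\ell\log(2\Gamma))$ binary nodes, each of price at most $z+O(\sqrt\ell)$.

*Proof.* We use two standard facts.

*Samples.* For $U\subseteq V$ and an integer $g\ge1$, there are $\nu^2$ subsets of $U$, each of size at most $\lceil|U|\ln(2\nu)/g\rceil$, with this property: for every sequence of distinct elements of $U$, one of the subsets meets every run of $g$ consecutive terms. We call them the *$(U,g)$-samples*.

Indeed, that many independent uniform elements miss a given run with probability at most $1/(2\nu)$. So one random sample works for a given sequence with probability at least $1/2$. There are at most $(\nu+1)^\nu<2^{\nu^2}$ sequences, so a union bound proves the claim.

*Search trees* [6]. If $\pi_1,\dots,\pi_K>0$ have sum at most 1, there is an ordered binary tree with $K$ leaves whose $i$th leaf has depth at most $\log(1/\pi_i)+2$.

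To see this, place intervals of lengths $\pi_i$ consecutively in $[0,1]$. The $i$th contains a dyadic interval of length at least $\pi_i/4$. Take the binary trie of these dyadic intervals and suppress nodes with one child.

**The grammar.** Put $h=\lceil\sqrt\ell\rceil$ and $Y=h\lceil\ell/h\rceil$. Below, $U\subseteq V$ and $y\in\{0,h,2h,\dots,Y\}$. There are three kinds of states.

- $\mathrm{Main}(u,v,U,y)$ has a terminal rule. If $y\ge h$, it also has a unary rule to $\mathrm{Cut}(u,v,U,y,A)$ for each $(U,2^{y-h})$-sample $A$.
- $\mathrm{Cut}(u,v,U,y,A)$ has, for each $x\in A$, a binary rule to $\mathrm{Cut}(u,x,U,y,A)$ and $\mathrm{Cut}(x,v,U,y,A)$. It also has one unary rule to $\mathrm{Exit}(u,v,U,y)$.
- $\mathrm{Exit}(u,v,U,y)$ has a unary rule to $\mathrm{Main}(u,v,U\cap W,y-h)$ for each $W\in\mathcal W$.

The start states are $\mathrm{Main}(u,v,V,Y)$. All prices are $O(\ell)$.

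**The derivation.** Let $Q\in\mathcal F$ be a $u$–$v$ path with at most $2^y$ edges and with interior in $U$. We derive it from $\mathrm{Main}(u,v,U,y)$. If $Q$ is a single edge, use the terminal rule.

Otherwise $y\ge h$. Put $g=2^{y-h}$, and choose a sample $A$ meeting every run of $g$ interior vertices of $Q$. Cutting at all vertices of $A$ would leave pieces of at most $g$ edges. Cut instead at a minimal subset of $A$ with this property. Any two adjacent pieces then have more than $g$ edges in total, so the number $K$ of pieces is at most $2^{h+1}$.

Take sets $W_1,\dots,W_K$ from the definition of overlap, and put
$$\pi_i=\frac{|U\cap W_i|}{2\Gamma|U|}+\frac1{2K}.$$
These numbers sum to at most 1. Perform the cuts in the order given by the corresponding search tree. Then derive the $i$th piece recursively from the Main state with set $U\cap W_i$ and index $y-h$.

Call the passage from one Main state to the next a *phase*. In this phase, the number of binary nodes above the $i$th piece is at most
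$$\min\left\{h+4,\ \log\frac{|U|}{|U\cap W_i|}+\log\Gamma+3\right\}.\tag{1}$$
A ratio with denominator zero is read as $+\infty$.

**The price of a branch.** Let the Main states on a branch have sets $U_0\supseteq\dots\supseteq U_q$. Then $qh\le Y$, and (a) follows from (1). Define
$$j_k=\min\{h,\log(|U_k|/|U_{k+1}|)\},\qquad z_k=\sum_{i<k}(h-j_i).$$
The sequence $z_k$ is nondecreasing, with $0\le z_k\le kh$. Moreover,
$$\log|U_k|\le Y-\sum_{i<k}j_i=Y-kh+z_k.$$
Phase $k$ uses $g=2^{Y-(k+1)h}$. Each of its binary nodes therefore has price
$$\log(|A|+1)\le z_k+h+O(\log\ell)=z_k+O(h).$$

By (1), the binary nodes have total price at most
$$\sum_{k<q}(h+4)(kh+O(h))\le\ell^2/2+O(\ell^{3/2}).$$
The other nodes contribute $O(\ell^{3/2})$. This proves (b).

Finally, take $z=z_q$. Every binary node has price at most $z+O(h)$. By (1), the number of binary nodes is at most
$$\sum_{k<q}(j_k+\log\Gamma+4)=qh-z+q(\log\Gamma+4).$$
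This proves (c). ∎

We always apply Lemma 5 with $\kappa=\lceil\log\ell\rceil$. By (a), the duration of a branch exceeds its price by $O(\ell\log\ell)$. For the derivations above and their subtrees, we obtain the following.

> **(∗)** Fix at most $d$ root states and a bound $B=O(\ell^2)$. At most $2^{d(B+O(\ell\log\ell))}$ compatible lists have such derivations with every branch of price at most $B$.

**Upper bound in Theorem 3.** Take $\ell=\lceil\log n\rceil$ and $\Gamma=\nu$. Apply (b) and (∗) to the start state for $(s,t)$. ∎

**Upper bound in Theorem 1.** Put $\ell=\lceil L\rceil$. Divide a topological order into $d$ consecutive blocks of at most $2^\ell$ vertices each. A path meets each block in a subpath, which may be empty or a single vertex. These subpaths determine the path, and there are $2^{O(d\ell)}$ choices for their ends.

Apply Proposition 6 to each block with $\Gamma=1$, and take the disjoint union of the grammars. By (a), (c) and the inequality $ab\le(a+b)^2/4$, every branch has price at most
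$$\big(\ell-z+O(\sqrt\ell)\big)\big(z+O(\sqrt\ell)\big)+O(\ell^{3/2})\le\ell^2/4+O(\ell^{3/2}).$$
Now apply (∗) for each choice of ends. ∎

## 5. Nonnegative weights

In this section every edge is positive at every witness. Approximate distances will take the place of a topological order.

Put $N=22n$. Divide $\mathcal P$ into *classes* according to the signs, at the witness, of the affine functions
$$Nw_\lambda(e)-k\,w_\lambda(f)\qquad(e,f\text{ edges},\ k=0,1,\dots,N).$$
A set of $H$ affine functions on $\mathbb R^d$ has at most $\sum_{i\le d}2^i\binom Hi\le(2H+1)^d$ sign patterns. This is the standard bound on the number of faces of a hyperplane arrangement. So there are $n^{O(d)}$ classes.

**Lemma 7.** Let $\operatorname{dist}$ and $\operatorname{dist}'$ denote distances at two witnesses from the same class. If $\operatorname{dist}'(a,b)\le\operatorname{dist}'(u,v)<\infty$, then $\operatorname{dist}(a,b)\le1.1\operatorname{dist}(u,v)$.

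*Proof.* Let $w,w'$ be the two weightings, and assume $a\ne b$. Let $A$ be a $w'$-shortest $a$–$b$ path and $B$ a $w$-shortest $u$–$v$ path. Then $w'(A)\le w'(B)$.

The two weightings order the edges in the same way. Let $f$ be a heaviest edge of $A\cup B$, and rescale so that $w(f)=w'(f)=1$. The common sign pattern gives $|w(e)-w'(e)|\le1/N$ on $A\cup B$. Hence
$$w(A)\le w(B)+2n/N=w(B)+1/11.$$
If $w(A)>w(B)$, then $w(A)\ge1$, so $w(B)\ge\frac{10}{11}w(A)$. In either case $w(A)\le1.1\,w(B)$. ∎

**Lemma 8.** The subpaths of the paths in one class have overlap $4\log n+4$.

*Proof.* Let $W(a,u,v,b)$ be the set of vertices $x$ such that some path in the class visits $a,u,x,v,b$ in this order. We allow $a=u$ and $v=b$. These at most $n^4$ sets form $\mathcal W$.

Let $x\in W(a,u,v,b)$. By Lemma 7, the following hold at every witness of the class:
$$\operatorname{dist}(u,x)\le1.1\operatorname{dist}(u,v),\qquad \operatorname{dist}(x,v)\le1.1\operatorname{dist}(u,v),\tag{2}$$
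$$\operatorname{dist}(v,b)\le1.1\operatorname{dist}(x,b),\qquad\operatorname{dist}(a,u)\le1.1\operatorname{dist}(a,x).\tag{3}$$

Take a path $P$ in the class, and cut one of its subpaths into pieces with successive ends $u_0,\dots,u_K$. Measure all distances at $\lambda_P$. Put $p_i=\operatorname{dist}(u_0,u_i)$ and $D_i=p_i-p_{i-1}>0$. Define the nonempty intervals of indices
$$S_i^-=\{j:p_{i-1}-D_i\le p_j\le p_{i-1}\},\qquad S_i^+=\{j:p_i\le p_j\le p_i+D_i\}.$$
Let $a(i)\in S_i^-$ and $b(i)\in S_i^+$ be medians of these intervals, and set
$$W_i=W(u_{a(i)},u_{i-1},u_i,u_{b(i)}).$$
This set contains the interior of the $i$th piece. Fix a vertex $x$, and let $I=\{i:x\in W_i\}$. We bound $|I|$.

For $i<k$ in $I$, let $M_{ik}=p_{k-1}-p_i$ be the gap between the two pieces. The triangle inequality through $x$, together with (2), gives
$$D_i+M_{ik}+D_k=\operatorname{dist}(u_{i-1},u_k)\le1.1(D_i+D_k).$$
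So for $i<j<k$ in $I$,
$$D_j\le M_{ik}\le(D_i+D_k)/10.\tag{4}$$
Let $i^*\in I$ minimise $D_i$. Taking $k=i^*$ in (4) shows that $D_i$ is nonincreasing on $\{i\in I:i\le i^*\}$.

Now let $i<j<k\le i^*$ lie in $I$, and write $M=M_{ik}$. Then $D_k\le D_j\le M\le D_i/5$. Therefore
$$p_k+D_k=p_i+M+2D_k\le p_i+D_i,$$
so $S_k^+\subseteq S_i^+$.

Suppose that $b(i)\in S_k^+$, and put $\Delta=p_{b(i)}-p_k\in[0,D_k]$. Using (3) for $W_i$ and then (2) for $W_k$, we get
$$M+D_k+\Delta=\operatorname{dist}(u_i,u_{b(i)})\le1.1\operatorname{dist}(x,u_{b(i)})\le1.1(1.1D_k+\Delta).$$
This gives $M\le0.31D_k$, contradicting $M\ge D_k>0$.

Thus $S_k^+$ is a subinterval of $S_i^+$ that avoids its median, so $|S_k^+|\le|S_i^+|/2$. All these sizes lie between 1 and $n$. Hence at most $2\log n+2$ elements of $I$ are at most $i^*$. The mirror argument, using $S_i^-$, gives the same bound for the elements that are at least $i^*$. ∎

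**Upper bound in Theorem 2.** It suffices to count the paths in one class. Apply Proposition 6 with $\ell=\lceil\log n\rceil$ and $\Gamma=O(\ell)$, and put $r=\lfloor\log d\rfloor$.

In the derivation of a path, record the rule at every node with fewer than $r$ binary proper ancestors. These nodes are covered by at most $d$ branches, and fewer than $d$ of them are binary. By (a), there are $O(d\sqrt\ell)$ of them, so there are $2^{O(d\ell^{3/2})}$ possible records.

At most $2^r\le d$ subtrees remain, and their root states are known. Each branch through them has lost $r$ binary nodes. By (a) and (c), its remaining price is at most
$$\tfrac14\big(\ell-r+O(\sqrt\ell\log\ell)\big)^2+O(\ell^{3/2})\le\tfrac14L^2+O(\ell^{3/2}\log\ell).$$
Now apply (∗). ∎

**Proof that $\varphi_1^{\rm dir}=\varphi_1^+$.** Take a directed one-parameter instance, perturbed as in Section 2. At the smallest and at the largest witness there is no negative cycle. So at each of these two points there is a vertex potential $\psi$ with $w(uv)+\psi(u)-\psi(v)\ge0$ on every edge.

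Interpolate the two potentials affinely in $\lambda$. The resulting reduced weights are affine in $\lambda$ and nonnegative at every witness. Each $P\in\mathcal P$ is still uniquely shortest at its witness. Hence $|\mathcal P|\le\varphi_1^+(n)$. ∎

## 6. The lower bound with constant 1/4

Fix integers $m\ge2$ and $R\ge1$, and put $T=2^m-1$ and $X=mR$. The graph $Z$ has vertices $(\tau,x)$ for $0\le\tau\le T$ and $0\le x<X$. It has all edges from layer $\tau-1$ to layer $\tau$. A *full path* runs from the first layer to the last, and we write it as $\mathbf x=(x_0,\dots,x_T)$.

Write each step $\tau\in\{1,\dots,T\}$ as $2^{i-1}a$ with $a$ odd, and call $i\in\{1,\dots,m\}$ its *level*. Put $\sigma_\tau=1$ if $a\equiv1\pmod 4$, and $\sigma_\tau=-1$ otherwise. These are the signed steps of the reflected Gray code. They have the following *mirror property*:

> If $\tau$ has level $i$ and $0<u<2^{i-1}$, then $\tau-u$ and $\tau+u$ both have the level of $u$, and their signs are opposite.

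Indeed, their odd parts differ by twice an odd number.

For a full path, put $\delta_\tau=\sigma_\tau(x_\tau-x_{\tau-1})$. A *digit vector* is a vector $r\in\{0,\dots,R-1\}^m$ with $r_m=0$. Define
$$\epsilon_i=(3R)^{-i},\qquad\alpha(r)=\sum_{i=1}^m\epsilon_ir_i.$$
A full path *obeys $r$ on level $i$* if $\delta_\tau=r_i$ for every step $\tau$ of level $i$. It *obeys $r$* if it does so on every level.

On each level the signs alternate, starting with $+1$, and each level below $m$ has an even number of steps. So when $r$ is obeyed, each $x_\tau-x_0$ is the sum of a subset of the digits, and $x_T=x_0$. Consequently, for each $0\le x<R$, exactly one full path starts at $x$ and obeys $r$. We denote it by $Z_{x,r}$.

**Lemma 9.** The graph $Z$ has edge weights $c_\theta$, affine in $\theta\in\mathbb R$, and a real edge function $\zeta$, such that the following hold for every digit vector $r$.

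(i) All full paths obeying $r$ have the same weight, as a function of $\theta$.

(ii) At $\theta=\alpha(r)$, every other full path is strictly heavier.

(iii) $\zeta(Z_{x,r})=\zeta(Z_{0,r})+x\,\alpha(r)$ for $0\le x<R$.

(iv) The coefficient of $\theta$ in $c_\theta(\mathbf x)$ is $\sum_\tau\beta_\tau(x_\tau-x_{\tau-1})$, where the constants $\beta_\tau$ take at most $2m$ values.

*Proof.* For a step $\tau$ of level $i$ and for $j<i$, put $u=2^{j-1}$ and
$$F_{\tau,j}=\sigma_\tau\big(x_{\tau+u}\,\delta_{\tau+u}-x_{\tau-u-1}\,\delta_{\tau-u}\big).$$
For a large constant $J$, define
$$C_i=\sum_{\tau\text{ of level }i}\left[\delta_\tau^2-\frac2{\epsilon_i}\Big(\theta\,\delta_\tau-\sum_{j<i}\epsilon_jF_{\tau,j}\Big)\right],\qquad c_\theta(\mathbf x)=\sum_{i=1}^mJ^{m-i}C_i.$$
Each $\delta_\tau$ depends on a single edge of the path, and so does each of the two products in $F_{\tau,j}$. Thus $c_\theta$ is a sum of edge weights that are affine in $\theta$. Property (iv) holds with $\beta_\tau=-2J^{m-i}\sigma_\tau/\epsilon_i$, where $i$ is the level of $\tau$.

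Suppose $\mathbf x$ obeys $r$ on all levels below $i$, and let $\tau,j,u$ be as above. By the mirror property, the steps $\tau-u,\dots,\tau+u$ other than $\tau$ cancel in pairs. So $x_{\tau+u}-x_{\tau-u-1}=\sigma_\tau\delta_\tau$. Also $\delta_{\tau\pm u}=r_j$. Therefore $F_{\tau,j}=r_j\delta_\tau$, and
$$C_i=\sum_{\tau\text{ of level }i}(\delta_\tau^2-2\theta_i\delta_\tau),\qquad\text{where }\ \theta_i=\frac{\theta-\sum_{j<i}\epsilon_jr_j}{\epsilon_i}.\tag{5}$$
This proves (i).

At $\theta=\alpha(r)$ we have
$$0\le\theta_i-r_i\le\frac{R-1}{3R-1}<\frac12.$$
So $r_i$ is the unique integer $\delta$ minimising $\delta^2-2\theta_i\delta$.

Let $i$ be the first level on which a path fails to obey $r$. By (5), it has the same values $C_1,\dots,C_{i-1}$ as an obeying path, and a strictly larger $C_i$. There are finitely many paths and digit vectors, so (ii) holds for large $J$.

For (iii), take $\zeta(\mathbf x)=\sum_i\epsilon_i\,x_{2^{i-1}}\delta_{2^{i-1}}$, and note that $Z_{x,r}$ is $Z_{0,r}$ shifted by $x$. ∎

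**Lower bounds in Theorems 1 and 2.** The graph $Z$ has $mR2^m$ vertices. Each of the $R^{m-1}$ paths $Z_{0,r}$ is the unique shortest path from $(0,0)$ to $(T,0)$ for some $\theta$.

Join $d$ copies of $Z$ in series at these terminals, giving each copy its own parameter. Every cover then has at least $R^{d(m-1)}$ paths.

For $L\ge4$, take $m=\lfloor L/2\rfloor$ and $R=\lfloor2^{L-m}/m\rfloor\ge2^{L/2}/L$. The graph has at most $d2^L=n$ vertices, and
$$(m-1)\log R\ge L^2/4-O(L\log L).$$
For $L<4$ the stated lower bounds are trivial.

For the undirected bound, forget the directions and add a large constant to every edge weight. At the finitely many parameter values used, all weights are then positive. Every shortest path has the minimum possible number of edges, so it moves forward through the layers. The same paths therefore remain uniquely shortest.

Finally, consider $d$ diamonds in series, where the two routes of the $i$th diamond have weights $0$ and $\lambda_i$. This graph has $3d+1\le n$ vertices and needs $2^d$ paths. So $\log\varphi^{\rm dag}_d(n)=\Omega(dL^2)$ also when $L$ is bounded. Theorems 1 and 2 are proved. ∎

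## 7. The lower bound with negative edges

Let $k=d-1\ge1$, and write parameter points as $p=(\lambda,\mu)\in\mathbb R^k\times\mathbb R$. The last parameter will keep the intended paths at weight exactly zero. This lets a path cross one subgraph many times without creating profitable shortcuts.

A *bundle of width $N$* consists of:

- a digraph $H$ with affine edge weights $w$;
- distinct vertices $\mathrm{in}(y)$ and $\mathrm{out}(y)$ for $0\le y<N$, where inputs have no incoming edges and outputs have no outgoing edges;
- a finite set $\Lambda$ of parameter points;
- a path $P_{y,p}$ from $\mathrm{in}(y)$ to $\mathrm{out}(y)$ for each $y$ and each $p\in\Lambda$;
- an edge function $\rho$ with values in $\mathbb R^k$.

We require the following for every $p=(\lambda,\mu)\in\Lambda$.

**(B1)** At $p$, each $P_{y,p}$ has weight zero. Every other path from an input to an output, and every cycle, has positive weight.

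**(B2)** The weight of $P_{y,p}$ is an affine function $f_p$ of the parameters that does not depend on $y$. Its coefficient of the last parameter is positive.

**(B3)** $\rho(P_{y,p})=\rho(P_{0,p})+y\lambda$.

**(B4)** $P_{0,p}\ne P_{0,\tilde p}$ for every other $\tilde p\in\Lambda$.

With terminals $\mathrm{in}(0)$ and $\mathrm{out}(0)$, every cover of a bundle has at least $|\Lambda|$ paths. The *trivial bundle* consists of $N$ disjoint edges of weight $\mu$, with $\Lambda=\{0\}$ and $\rho=0$.

**Lemma 10.** Let $m\ge2$ and $R\ge1$, and put $S=k(2^m-1)$ and $X=mR$. Suppose there is a bundle of width $(S+1)X$ with $v$ vertices and point set $\Lambda$. Then there is a bundle of width $R$ with at most $10k^2m^2v$ vertices and $R^{k(m-1)}|\Lambda|$ points.

*Proof.* Concatenate $k$ copies of $Z$, identifying the whole last layer of each with the first layer of the next. Give each copy its own parameter. The resulting graph $Z^*$ has layers $0,\dots,S$ and weights $c_\theta$ with $\theta\in\mathbb R^k$.

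For a $k$-tuple $\mathbf r$ of digit vectors, define obedience and $\alpha(\mathbf r)\in\mathbb R^k$ copy by copy. Define the $\mathbb R^k$-valued edge function $\zeta$ in the same way. Parts (i)–(iii) of Lemma 9 then hold for $Z^*$.

Part (iv) holds with vectors $\beta_\tau\in\mathbb R^k$ taking at most $2km$ values. Set $\beta_0=\beta_{S+1}=0$ and $\gamma_\tau=\beta_\tau-\beta_{\tau+1}$. Then
$$c_\theta(\mathbf x)=c_0(\mathbf x)+\sum_{\tau=0}^Sx_\tau\langle\gamma_\tau,\theta\rangle,\qquad\sum_{\tau=0}^S\gamma_\tau=0,\tag{6}$$
and the $\gamma_\tau$ take at most $(2km+1)^2$ values.

**The new graph.** Take one copy $H_0$ of the given graph $H$. Take one further copy for each distinct value among $\gamma_1,\dots,\gamma_S$. For $\tau\ge1$, write $H_\tau$ for the copy belonging to $\gamma_\tau$, so that many layers share a copy. There are at most $(2km+1)^2+1\le10k^2m^2$ copies.

Let $\xi>0$ be a small constant, and write $(\lambda',\mu')$ for the parameters of the new graph.

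- An edge $e$ of $H_\tau$ has weight $w_{(\lambda',\mu')}(e)-\xi\langle\gamma_\tau,\rho(e)\rangle$.
- For each edge $e$ of $Z^*$ from $(\tau-1,x)$ to $(\tau,x')$, add a *link* from $\mathrm{out}((\tau-1)X+x)$ in $H_{\tau-1}$ to $\mathrm{in}(\tau X+x')$ in $H_\tau$. Its weight is $\xi^2c_{\lambda'/\xi}(e)$.

All these weights are affine in $(\lambda',\mu')$. For $0\le x<R$, the new input $x$ is $\mathrm{in}(x)$ in $H_0$, and the new output $x$ is $\mathrm{out}(SX+x)$ in $H_S$. No link enters a new input or leaves a new output.

**The new points.** Fix $p=(\lambda,\mu)\in\Lambda$ and a tuple $\mathbf r$. Put $\lambda'=\lambda+\xi\alpha(\mathbf r)$ and $p'=(\lambda',\mu')$, with $\mu'$ still to be chosen.

Each full path $\mathbf x$ of $Z^*$ gives a *regular walk* in the new graph. This walk follows $P_{\tau X+x_\tau,\,p}$ in $H_\tau$ for $\tau=0,\dots,S$, and uses links in between.

By (B3), the corrections $-\xi\langle\gamma_\tau,\rho(e)\rangle$ along this walk sum to
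$$-\xi A_p-\xi\sum_\tau x_\tau\langle\gamma_\tau,\lambda\rangle,\qquad\text{where }A_p=\sum_\tau\langle\gamma_\tau,\rho(P_{0,p})+\tau X\lambda\rangle.$$
By (6), its links have total weight
$$\xi^2c_{\alpha(\mathbf r)}(\mathbf x)+\xi\sum_\tau x_\tau\langle\gamma_\tau,\lambda\rangle.$$
The two sums involving $x_\tau$ cancel. So at $p'$ the walk has weight
$$(S+1)f_p(p')-\xi A_p+\xi^2c_{\alpha(\mathbf r)}(\mathbf x).\tag{7}$$

By (B2) and Lemma 9(i), there is a unique $\mu'$ for which (7) vanishes on all $\mathbf x$ obeying $\mathbf r$. Choose this value. By Lemma 9(ii), every other regular walk then has positive weight. Since $f_p(p)=0$, we have $p'\to p$ as $\xi\to0$.

Let $P'_{x,p'}$ be the regular walk that starts at the new input $x$ and obeys $\mathbf r$. It ends at the new output $x$.

**Verification of (B1).** The underlying graph does not depend on $\xi$. As $\xi\to0$, the link weights at $p'$ tend to zero, and all other edge weights tend to their weights in $H$ at $p$.

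Consider a cycle or an input–output path in the new graph. Either it is a cycle of one copy of $H$, or it consists of links and input–output traversals of copies of $H$. By (B1) for $H$, its limiting weight is positive unless it is of the second kind and every traversal is some $P_{y,p}$. There are finitely many paths, cycles and pairs $(p,\mathbf r)$. So we can fix $\xi$ small enough that every path or cycle with positive limiting weight has positive weight.

In the remaining case, each traversal preserves the index $y$, and each link increases $\lfloor y/X\rfloor$ by one. This is impossible for a cycle, and an input–output path of this kind is a regular walk.

Thus all cycles are positive, and so are all input–output paths other than the walks $P'_{x,p'}$, which have weight zero. These walks are simple: otherwise, deleting cycles would give an input–output path of negative weight. This proves (B1).

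**Verification of (B2).** Changing the starting index $x$ shifts all the $x_\tau$ by the same amount. The sum of the corrections is unchanged because $\sum_\tau\gamma_\tau=0$. The total link weight is unchanged, as an affine function, by Lemma 9(i). The remaining contribution is $(S+1)f_p$. It is the only one that involves the last parameter, and its coefficient is positive.

**Verification of (B3).** Let $\rho'$ equal $\rho$ on $H_0$, equal $\xi\zeta$ on the links, and vanish elsewhere. A regular walk traverses $H_0$ only once. So (B3) for $H$ and Lemma 9(iii) give
$$\rho'(P'_{x,p'})-\rho'(P'_{0,p'})=x\lambda+\xi x\alpha(\mathbf r)=x\lambda'.$$

**Verification of (B4).** The first traversal of $P'_{0,p'}$ determines $p$, and its links determine $\mathbf r$. So the $R^{k(m-1)}|\Lambda|$ pairs $(p,\mathbf r)$ give distinct paths. By (B1), they also give distinct points. ∎

**Lower bound in Theorem 3.** Put $D=(S+1)m$, so that $2^m\le D\le km2^m$. Start with the trivial bundle of width $D^q$. Apply Lemma 10 successively with $R=D^{q-1},D^{q-2},\dots,1$.

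The final bundle has at most $2(10k^3m^32^m)^q$ vertices, and its point set satisfies
$$\log|\Lambda|=k(m-1)\binom q2\log D\ge\frac k2(m-1)^2(q-1)^2.$$
Choose
$$m=\left\lceil\sqrt{\log n\cdot\log(k\log n)}\right\rceil,\qquad q=\left\lfloor\frac{\log n-1}{m+\log(10k^3m^3)}\right\rfloor.$$
Then the bundle has at most $n$ vertices. Since $k=n^{o(1)}$, we have $m=o(\log n)$ and $\log(km)=o(m)$. Therefore $(m-1)(q-1)=(1-o(1))\log n$, and
$$\log\varphi_d^{\rm dir}(n)\ge(d-1)\left(\tfrac12-o(1)\right)\log^2n.\qquad∎$$
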